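# Consistent and strategy-proof rationing without resource monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a commodity is divided among agents with single-peaked preferences, efficiency, strategy-proofness, consistency, and resource monotonicity characterize the fixed path methods (Moulin, 1999). We study the rules that remain when resource monotonicity is dropped. The other three axioms allow it to fail, but in only one way: when the amount to divide increases, either nobody receives less or exactly one agent receives more. This holds without any regularity assumption. For continuous rules it is the only restriction. These rules correspond one-to-one to pairs of continuous, possibly backtracking, paths with the same *single-gainer* property, and each rule stops at the first point of its path that clears the market. The class contains rules that are neither fixed path methods nor sequential allotment rules. If every agent has a twin, Moulin's theorem holds with neither resource monotonicity nor continuity assumed.

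## 1 Introduction

The division of a fixed amount among agents with single-peaked preferences is a basic model of allocation without transfers. It describes rationing at a fixed price and the sharing of a workload. If equals must be treated equally, only the uniform rule is efficient and strategy-proof (Sprumont, 1991; Ching, 1994). When seniority or prior rights justify unequal treatment, many more rules qualify.

The two classical classifications of these asymmetric rules both rely on a solidarity axiom. Barberà, Jackson, and Neme (1997) require that a change in one agent's report move all other allotments in the same direction, and obtain the *sequential allotment rules*. Moulin (1999) requires *consistency*, so that a recommendation survives the departure of some agents with their allotments, and *resource monotonicity*, so that no allotment falls when the amount rises. He obtains the *fixed path methods*, which raise all allotments along a predetermined monotone path and cap each at the agent's peak.

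Resource monotonicity comes close to assuming the monotone path. This raises the question of what efficiency, strategy-proofness, and consistency imply by themselves. To our knowledge, the question has remained unanswered. With two agents the answer is simple, since consistency is vacuous and any path will do. One might expect all other failures of monotonicity to be two-agent episodes of this kind. They are not: a single agent can push any number of others back at once (Example 1).

Our first result shows that nothing more can happen. Under the three axioms, if an increase in the amount lowers someone's allotment, then it raises the allotment of exactly one agent (Theorem 1). No continuity or measurability is assumed.

Our second result is a converse. Take any continuous path along which every loss is accompanied by a single gainer. Follow it, cap the allotments at the peaks, and stop the *first* time the capped allotments exhaust the amount. With one such path for excess demand and one for excess supply, this procedure yields exactly the efficient, strategy-proof, consistent, and continuous rules (Theorem 2). Resource monotonicity implies continuity, so Moulin's theorem for a divisible commodity is the special case of monotone paths.

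Our classification is complete for continuous rules only. Discontinuous rules exist, and Theorem 1 applies to them, but we do not prove that every discontinuous single-gainer path generates a rule. No continuity is needed when every agent has a twin: the three axioms alone then force a fixed path method (Corollary 3).

Section 2 presents the model. Section 3 establishes the single-gainer property, and Section 4 gives the characterization. Section 5 identifies conditions under which monotonicity returns, and Section 6 concludes. The appendix contains the proofs not given in the text.

### Related literature

The closest work is Moulin (1999), whose theorem Ehlers (2002) reproves more directly. Stovall (2014) derives monotone paths in claims problems from consistency, independence of irrelevant alternatives, and resource monotonicity. All three papers assume the axiom that we drop. Young (1987) obtains monotonicity from consistency and continuity, but for symmetric rules.

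Later work on the division problem proceeds in other directions. Arribillaga, Massó, and Neme (2023) show that sequential allotment rules are obviously strategy-proof, and Bonifacio (2025) extends those rules to several commodities. Arribillaga and Bonifacio (2024) combine consistency with a weaker incentive requirement and a guarantee of equal division, which singles out the uniform rule. Moulin (2017) and Chen (2026) study fair rules under more general feasibility constraints.

Our conclusion has two analogues elsewhere, though the proofs use neither. In house allocation, Ehlers and Klaus (2007) show that the same three axioms yield priority rules apart from a few exceptional agents. In optimization, Debreu and Koopmans (1982) show that at most one summand of an additively separable quasiconvex function can fail to be convex. The lone gainer plays a similar role here.

## 2 Preliminaries

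### 2.1 The division model

For a vector $x$, write $|x|$ for the sum of its coordinates and $x_S$ for its restriction to $S$. The symbols $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

Let $N$ be a finite set of potential agents. Agent $i$ has a capacity $m_i>0$, and $M=|m|$. She has a continuous preference $R_i$ on $[0,m_i]$ that is *single-peaked*: it is strictly increasing up to a peak $p_i$ and strictly decreasing afterwards.

An *economy* $(S,R,t)$ consists of a nonempty $S\subseteq N$, a preference profile $R$ for $S$, and an amount $t\in[0,|m_S|]$. A *rule* $\varphi$ selects for each economy a vector $x$ with $0\le x\le m_S$ and $|x|=t$. We consider the following properties.

- **Efficiency.** The selected vector is Pareto efficient. Equivalently, $x\le p$ under *excess demand* ($t\le|p|$), and $x\ge p$ under *excess supply* ($t\ge|p|$).
- **Strategy-proofness.** No agent obtains a strictly preferred allotment by misreporting her preference.
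- **Consistency.** If $x=\varphi(S,R,t)$ and $\emptyset\ne S'\subseteq S$, then $\varphi(S',R_{S'},|x_{S'}|)=x_{S'}$.
- **Continuity.** The vector $\varphi(S,R,t)$ is continuous in $t$.
- **Resource monotonicity.** Each coordinate of $\varphi(S,R,t)$ is nondecreasing in $t$.

Since allotments sum to $t$, resource monotonicity implies continuity.

A *path* is a map $q:[0,M]\to\prod_{i\in N}[0,m_i]$ with $|q(T)|=T$ for every $T$. It need not be monotone. The *demand path* of a rule is $T\mapsto\varphi(N,R,T)$ when every peak is at capacity. Its *supply path* is the same map when every peak is zero.

### 2.2 Rationing methods

A *method* $F$ takes a nonempty $S\subseteq N$, claims $0\le c\le m_S$, and an amount $t\in[0,|c|]$. It returns a vector $F(S,c,t)$ that lies between $0$ and $c$ and sums to $t$. We call $F$ *admissible* if it satisfies the following two conditions.

**(C)** If $x=F(S,c,t)$ and $\emptyset\neq S'\subseteq S$, then $F(S',c_{S'},|x_{S'}|)=x_{S'}$.

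**(I)** If $c\le c'$ differ only in coordinate $i$ and $t\le|c|$, then $F_i(S,c,t)=\min\{c_i,F_i(S,c',t)\}$.

The next lemma is the usual reduction of the division problem to two rationing problems, as in Sprumont (1991) and Moulin (1999). We include a proof for completeness.

**Lemma 1.** *A rule $\varphi$ is efficient, strategy-proof, and consistent if and only if there are admissible methods $F$ and $G$ such that*

$$
\varphi(S,R,t)=
\begin{cases}
F(S,p,t), & t\le |p|,\\
m_S-G(S,\,m_S-p,\,|m_S|-t), & t\ge |p|.
\end{cases}
$$

Admissible methods have one further property that we use repeatedly.

**(L)** If $x=F(S,c,t)$ and $x\le c'\le c$, then $F(S,c',t)=x$.

To see this, lower the claims one at a time. At each step, (I) preserves the allotment of the agent concerned, and (C) preserves all the others.

## 3 How monotonicity can fail

In comparing two allocations, we say that an agent *gains* if her allotment rises and *loses* if it falls. These terms refer to quantities, although under excess demand they also describe welfare.

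**Theorem 1.** *Let $\varphi$ be efficient, strategy-proof, and consistent. For every $S$, every $R$, and all $t<t'$, the passage from $\varphi(S,R,t)$ to $\varphi(S,R,t')$ has either no loser or exactly one gainer.*

The three axioms therefore contain a weak form of resource monotonicity: if two agents gain, nobody loses. They also contain a weak form of the replacement axiom of Barberà, Jackson, and Neme.

**Corollary 1.** *Under the same axioms, suppose that one agent changes her report and her allotment falls. Then, among the other agents, either nobody loses or exactly one gains.*

Indeed, the other agents now divide a larger amount with unchanged preferences, so consistency and Theorem 1 apply.

The proof of Theorem 1 rests on two restrictions on the two-person problems of an admissible method $F$. Let

$$
P_{ij}(u)=F_i(\{i,j\},(m_i,m_j),u),
$$

so that $P_{ij}(u)+P_{ji}(u)=u$. At a vector $z$ within capacities, we say that $i$ *draws from* $j$, written $i\to j$, if $P_{ij}(z_i+z_j)>z_i$. Equivalently, $P_{ji}(z_i+z_j)<z_j$. In words, $i$ would gain if the two agents redivided their holdings with full claims.

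**Lemma 2 (No cycles).** *For distinct $i,j,k$, there is no $z$ at which $i\to j$, $j\to k$, and $k\to i$.*

Next, let

$$
D_{jk}=\{b:\ P_{jk}(u)>b>P_{jk}(u')\text{ for some }u<u'\}.
$$

This is the set of levels across which $k$ pushes $j$ back as their joint amount grows.

**Lemma 3 (One pusher per level).** *For distinct $j,k,l$, the sets $D_{jk}$ and $D_{jl}$ are disjoint.*

Lemma 3 takes the place of a regularity assumption. The functions $P_{jk}$ may be nowhere continuous, so its proof compares their values on two finite grids with almost equal steps.

## 4 First-passage rules

### 4.1 Definition

Theorem 1 restricts the demand and supply paths of a rule as follows.

**Definition 1.** A path $q$ is a **single-gainer path** if, for all $T<T'$, either $q(T)\le q(T')$ or exactly one agent $i$ has $q_i(T')>q_i(T)$.

Along a path that backtracks, several points may clear the market, and the choice among them matters.

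**Definition 2.** Let $q$ and $r$ be continuous paths. Their **first-passage rule** treats an economy $(S,R,t)$ as follows.

1. If $t\le|p|$, it selects $p\wedge q_S(\tau)$, where $\tau$ is the smallest $T$ with $|p\wedge q_S(T)|=t$.
2. If $t\ge|p|$, it selects $p\vee r_S(\tau)$, where $\tau$ is the largest $T$ with $|p\vee r_S(T)|=t$.

Thus $q$ is followed forward from zero and $r$ backward from full capacity. In both cases $\tau$ exists by the intermediate value theorem. When $q$ and $r$ are monotone, every solution $T$ gives the same allocation, and the rule is a fixed path method.

**Example 1 (One agent pushes the others back).** Let $N=\{1,2,3\}$ and $m=(3,1,1)$. Let $q=r$ be the piecewise linear path through the following points.

| $T$ | $0$ | $2$ | $3$ | $5$ |
|---|---|---|---|---|
| $q(T)$ | $(0,0,0)$ | $(0,1,1)$ | $(3,0,0)$ | $(3,1,1)$ |

Agent 1 never loses, and agents 2 and 3 always move together. Hence $q$ is a single-gainer path, and by Theorem 2 below its rule is efficient, strategy-proof, and consistent.

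The rule is not a fixed path method, since agents 2 and 3 both lose when the amount rises from $2$ to $3$. Nor is it a sequential allotment rule. With $t=5/2$ and peaks $(3,1,1)$, it selects $(3/2,1/2,1/2)$. If agent 3's peak falls to zero, it selects $(9/4,1/4,0)$, so her withdrawal lowers the allotment of agent 2.

The example also shows why the first passage must be used. With $t=2$ and peaks $(1,1,1)$, both $(0,1,1)$ and the later $(1,1/2,1/2)$ clear the market. Agent 1 receives nothing when her peak is $3$. If the later point were chosen, she would profit from reporting a peak of $1$.

The construction extends to any population. Let $g$ be a monotone path for $N\setminus\{1\}$. Let $\ell:[0,M]\to[0,M-m_1]$ be any continuous function such that $T-\ell(T)$ is nondecreasing from $0$ to $m_1$. Then $T\mapsto\big(T-\ell(T),\,g(\ell(T))\big)$ is a single-gainer path, however often $\ell$ reverses direction.

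### 4.2 Characterization

**Theorem 2.** *A rule is efficient, strategy-proof, consistent, and continuous if and only if it is the first-passage rule of two continuous single-gainer paths. The two paths are unique: they are the demand and supply paths of the rule.*

The theorem combines Theorem 1 with two propositions. For a continuous path $q$, let $F^q(S,c,t)=c\wedge q_S(\tau)$, where $\tau$ is the smallest $T$ with $|c\wedge q_S(T)|=t$.

**Proposition 1.** *If $q$ is a continuous single-gainer path, then $F^q$ is admissible.*

**Proposition 2.** *Let $F$ be admissible, and suppose that $q(T)=F(N,m,T)$ is continuous. Then $F$ is continuous in the amount, and no other admissible method has the path $q$.*

In particular, continuity of a rule need only be checked at the two profiles that define its paths.

**Remark 1 (Continuity is not implied).** Let $N=\{1,2\}$, and let $q$ be any path, however irregular. Give agent 1 the amount $\min\{c_1,\max\{q_1(t),t-c_2\}\}$ and agent 2 the rest. This defines an admissible method with path $q$.

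## 5 When monotonicity returns

Theorem 2 contains the divisible case of Moulin's theorem.

**Corollary 2 (Moulin, 1999).** *A rule is efficient, strategy-proof, consistent, and resource monotonic if and only if it is a fixed path method.*

Such a rule is continuous and has monotone paths, so Theorem 2 applies. Conversely, monotone paths are continuous single-gainer paths. Their first-passage rule is resource monotonic because $\tau$ is nondecreasing in $t$ in each case of Definition 2.

A small amount of symmetry makes the monotonicity axiom redundant. Call two distinct agents *twins* under $\varphi$ if they have the same capacity and receive equal allotments whenever they are the only agents present and report the same preference.

**Corollary 3.** *If every agent has a twin under $\varphi$, and $\varphi$ is efficient, strategy-proof, and consistent, then $\varphi$ is a fixed path method.*

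The hypothesis holds, for example, when agents belong to classes of at least two members and are treated equally within each class. Different classes may be treated arbitrarily differently.

## 6 Conclusion

Efficiency, strategy-proofness, and consistency do not imply resource monotonicity, but they permit only those violations that benefit a single agent. Every continuous path with this property generates a method, and two such paths describe an entire continuous rule. The extra freedom disappears when every agent has a twin. Since each economy is finite, these results also apply to every finite subset of an infinite population.

Two questions remain. We do not know whether every discontinuous single-gainer path belongs to a rule satisfying the three axioms, or whether such a rule would be unique. Our arguments also use divisibility, so the case of indivisible units requires separate treatment.

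## Appendix: Proofs

### A.1 Proof of the result in Section 2

**Proof of Lemma 1.** Suppose that $\varphi$ satisfies the three axioms. Fix an economy with $t\le|p|$ and an agent $i$. Let $x$ be her allotment, and let $y$ be her allotment when she reports the preference with peak $m_i$. Efficiency gives $x\le p_i$, and strategy-proofness at the latter preference gives $x\le y$.

If $y\le p_i$, strategy-proofness at $R_i$ gives $x=y$. If $y>p_i$, we claim that $x=p_i$. Otherwise, choose $R_i'$ with peak $p_i$ that strictly prefers $y$ to $x$. Her allotment $x'$ under $R_i'$ is at most $p_i$ and is at least as good as $y$ under $R'_i$. Hence $x<x'\le p_i$, and she can manipulate at $R_i$, a contradiction. Thus $x=\min\{p_i,y\}$.

By consistency, a change of report that preserves her own allotment preserves all allotments. Changing preferences one at a time shows that $\varphi$ depends only on the peaks under excess demand. This defines $F$. Condition (C) follows from consistency, and (I) follows from $x=\min\{p_i,y\}$. The reflection $x\mapsto m_S-x$ gives $G$.

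Conversely, the displayed rule is efficient. It is consistent because departures preserve both excess demand and excess supply. For strategy-proofness, suppose that $t\le|p|$ and that agent $i$ receives $x_i<p_i$. By (I), no report that preserves excess demand gives her more than $x_i$. A report that creates excess supply gives every other agent at least her peak, and so again leaves $i$ at most $x_i$. The case $t\ge|p|$ follows by reflection. ∎

### A.2 Proofs of results in Section 3

Throughout, $F$ is admissible and $q^S(t)=F(S,m_S,t)$. By (C), the restriction of $q^S(t)$ to any $S'\subseteq S$ is a value of $q^{S'}$. In particular,

$$
P_{ij}(x_i+x_j)=x_i\quad\text{whenever }x=q^S(t)\text{ and }i,j\in S\text{ are distinct.}\tag{1}
$$

Nothing in this subsection requires the capacities to be positive.

**Proof of Lemma 2.** Suppose that $1\to2\to3\to1$ at $z$. Let $S=\{1,2,3\}$, $t=z_1+z_2+z_3$, and $x=q^S(t)$. By (1), $x\ne z$. The two vectors have the same sum, so after a cyclic relabeling we have $z_1\le x_1$ and $z_2>x_2$.

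Let $w=F(S,(z_1,z_2,m_3),t)$. By (L), the outcome at claims $(m_1,z_2,m_3)$ is $x$. Hence (I) gives $w_1=\min\{z_1,x_1\}=z_1$. Applying (C) and (I) to the pair $\{2,3\}$ gives

$$
w_2=\min\{z_2,P_{23}(z_2+z_3)\}=z_2,
$$

because $2\to3$. Thus $w=z$. Applying (C) and (I) to the pair $\{1,3\}$ now gives $z_1\le P_{13}(z_1+z_3)$, which contradicts $3\to1$. ∎

**Proof of Lemma 3.** Suppose that $D_{31}$ and $D_{32}$ intersect. Then there are $u<u'$, $v<v'$, and an open interval $J$ of length $\lambda>0$ such that $P_{31}(u)$ and $P_{32}(v)$ lie above $J$, while $P_{31}(u')$ and $P_{32}(v')$ lie below it.

For a large integer $n$, set

$$
\delta=\frac{u'-u}{n},\qquad n'=\Big\lceil\frac{v'-v}{\delta}\Big\rceil,\qquad \delta'=\frac{v'-v}{n'}.
$$

Then $n'$ has order $n$, and $0\le\delta-\delta'<\delta/n'=O(n^{-2})$. Divide $[u,u']$ into steps of length $\delta$ and $[v,v']$ into steps of length $\delta'$.

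The values of $P_{31}$ on the first grid and of $P_{32}$ on the second cut $J$ into at most $n+n'+3$ pieces. The midpoint $\gamma$ of a longest piece is at distance at least

$$
\eta=\frac{\lambda}{2(n+n'+3)}
$$

from all these values. Take $n$ so large that $\varepsilon=(\delta-\delta')/4<\eta$. Both functions start above $\gamma$ and end below it, so there are grid points $a$ and $b$ with

$$
P_{31}(a),\ P_{32}(b)\ge\gamma+\eta,\qquad P_{31}(a+\delta),\ P_{32}(b+\delta')\le\gamma-\eta .
$$

Define

$$
\begin{aligned}
z&=(a+\delta-\gamma-\varepsilon,\;\; b-\gamma-\varepsilon,\;\; \gamma+\varepsilon),\\
z'&=(a-\gamma+\varepsilon,\;\; b+\delta'-\gamma+\varepsilon,\;\; \gamma-\varepsilon).
\end{aligned}
$$

Then $z_1-z_1'=z_2'-z_2=(\delta+\delta')/2>0$, so $z_1+z_2=z_1'+z_2'$. Call this common sum $s$. Since $\varepsilon<\eta$,

$$
P_{13}(a)<z_1'<z_1<P_{13}(a+\delta),\qquad P_{23}(b)<z_2<z_2'<P_{23}(b+\delta').\tag{2}
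$$

The third coordinates belong to $J$, so both vectors lie within capacities.

At $z$, the pairs $\{1,3\}$ and $\{2,3\}$ hold $a+\delta$ and $b$. Thus (2) gives $1\to3\to2$. Lemma 2 excludes $2\to1$, and therefore $P_{12}(s)\ge z_1$.

At $z'$, these pairs hold $a$ and $b+\delta'$. Thus (2) gives $2\to3\to1$. Lemma 2 excludes $1\to2$, and therefore $P_{12}(s)\le z_1'<z_1$, a contradiction. ∎

**Proof of Theorem 1.** If $t\le|p|\le t'$, efficiency implies that nobody loses. Otherwise both amounts lie on the same side of $|p|$. The reflection in Lemma 1 reverses both the order of the amounts and the signs of the allotments, so it suffices to prove the statement for an admissible method $F$ with fixed claims $c$. Restricted to claims at most $c$, the method $F$ is admissible with capacities $c$. We may therefore assume that claims equal capacities.

Suppose that the statement fails, and take a smallest group $S$ for which it does. Let

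$$
x=q^S(t),\qquad y=q^S(t'),\qquad d=y-x,\qquad e=t'-t>0,
$$

where $d$ has at least two positive coordinates and at least one negative coordinate.

*Step 1: At most one agent has $d_i\ge e$.* Suppose that $d_i\ge e$, and let $x^i$ be $x$ with $e$ added to coordinate $i$. Consider the amount $t'$, with agent $i$ claiming $x_i+e$ and all others claiming their capacities. Since $x_i+e\le y_i$, condition (I) gives agent $i$ her claim. The others divide $t-x_i$, so by (C) they receive their allotments in $x$. The outcome is thus $x^i$.

If also $d_j\ge e$ for some $j\neq i$, then (L) gives $F(S,x^i\vee x^j,t')=x^i$. By symmetry the same outcome equals $x^j$, a contradiction.

*Step 2: Reduction to three agents.* If we remove an agent with $d_i<e$, the restrictions of $x$ and $y$ are values of $q^{S\setminus\{i\}}$ at increasing amounts. By minimality, the removal must leave fewer than two gainers or no loser.

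If there were three or more gainers, Step 1 would let us remove one of them. If there were two or more agents who do not gain, we could remove one and keep a loser. Both contradict minimality. Hence we may write $S=\{1,2,3\}$ with $d_1,d_2>0>d_3$, and by Step 1 we may assume $d_2<e$.

Write $x_{ij}=x_i+x_j$ and $y_{ij}=y_i+y_j$. Then

$$
L=y_{13}-x_{13}=d_1+d_3=e-d_2>0 .
$$

By (1), $P_{31}(x_{13})=x_3>y_3=P_{31}(y_{13})$, so $(y_3,x_3)\subseteq D_{31}$. If $x_{23}<y_{23}$, the same interval lies in $D_{32}$, contrary to Lemma 3. The equality $x_{23}=y_{23}$ contradicts (1), since $x_3\neq y_3$. Hence $y_{23}<x_{23}$. Moreover,

$$
P_{23}(y_{23})=y_2>x_2=P_{23}(x_{23}),
$$

so $(x_2,y_2)\subseteq D_{23}$.

*Step 3: The interval $(x_2,y_2)$ meets $D_{21}$.* Divide $[y_{23},x_{23}]$ into finitely many steps shorter than $L$. Choose $\beta\in(x_2,y_2)$ different from the values of $P_{23}$ on this grid. There are consecutive grid points $s<s'$ with $P_{23}(s)>\beta>P_{23}(s')$. Choose $b'<\beta<b$ in $(x_2,y_2)$ so close to $\beta$ that

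$$
P_{23}(s)>b,\qquad P_{23}(s')<b',\qquad (s'-s)+2(b-b')<L .
$$

Both $\gamma=s-b$ and $\gamma'=s'-b'$ lie in $(y_3,x_3)$. Define

$$
z=(x_{13}-\gamma,\ b,\ \gamma),\qquad z'=(y_{13}-\gamma',\ b',\ \gamma').
$$

Since $L>0$, their first coordinates lie in $(x_1,y_1)$. Both vectors are therefore within capacities.

At $z$, we have $2\to3$ because $P_{23}(s)>b$, and $3\to1$ because $P_{31}(x_{13})=x_3>\gamma$. Lemma 2 excludes $1\to2$, so $P_{21}(z_1+b)\ge b$.

At $z'$, we have $1\to3$ because $P_{31}(y_{13})=y_3<\gamma'$, and $3\to2$ because $P_{23}(s')<b'$. Lemma 2 excludes $2\to1$, so $P_{21}(z_1'+b')\le b'$.

Finally,

$$
(z_1'+b')-(z_1+b)=L-(s'-s)-2(b-b')>0 .
$$

Hence $\beta\in D_{21}$. Since also $\beta\in D_{23}$, this contradicts Lemma 3. ∎

### A.3 Proofs of results in Section 4

**Proof of Proposition 1.** Under $F^q$, an absent agent is equivalent to one with claim zero, so we may take $S=N$. Let $h_c(T)=|c\wedge q(T)|$. This function is continuous and starts at zero. The first-passage time $\tau$ for $(c,t)$ is therefore also the smallest $T$ with $h_c(T)\ge t$. Write $x=c\wedge q(\tau)$.

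*Condition (C).* It suffices to remove one agent $k$. Let $c^\circ$ be $c$ with $k$'s claim set to zero. Let $\tau^\circ$ and $x^\circ$ be the first-passage time and the outcome for $(c^\circ,t-x_k)$. Since $h_{c^\circ}(\tau)=t-x_k$, we have $\tau^\circ\le\tau$.

Suppose that $x^\circ$ and $x$ differ outside $k$. Their sums outside $k$ are equal, so $\tau^\circ<\tau$, and from $q(\tau^\circ)$ to $q(\tau)$ there are both a loser and a gainer other than $k$. That gainer is the only one, so $q_k(\tau^\circ)\ge q_k(\tau)$. Then $h_c(\tau^\circ)\ge(t-x_k)+x_k=t$, contradicting the definition of $\tau$.

*Condition (I).* Let $c\le c'$ differ only in coordinate $k$. Let $\tau'$ and $y$ be the first-passage time and the outcome for $(c',t)$. Since $h_c\le h_{c'}$, we have $\tau'\le\tau$. If $y_k\le c_k$, then $c\wedge q(\tau')=y$, so $\tau=\tau'$ and $x=y$, as required.

Now let $y_k>c_k$. We must show that $x_k=c_k$. Suppose instead that $q_k(\tau)<c_k$. Then $\tau'<\tau$ and $k$ loses from $q(\tau')$ to $q(\tau)$, so there is a unique gainer $j\neq k$. Also $c'\wedge q(\tau)=x$, which gives

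$$
h_{c'}(\tau)=h_{c'}(\tau')=t.\tag{3}
$$

Since $x_k<y_k$ and $|x|=|y|$, we must have $x_j>y_j$. Hence $q_j(\tau')<c_j$.

We use the following observation. If $T>\tau'$, agent $j$ is the only gainer from $q(\tau')$ to $q(T)$, and $q_j(T)\le c_j$, then

$$
h_{c'}(T)-h_{c'}(\tau')\ge T-\tau'>0.\tag{4}
$$

This holds because capping leaves $j$'s gain intact and can only reduce the others' losses.

By (3) and (4), $q_j(\tau)>c_j$. Continuity then gives $T\in(\tau',\tau)$ with $q_j(T)=c_j$. Agent $j$ gains from $q(T)$ to $q(\tau)$, so the single-gainer property leaves two cases.

- Agent $j$ is the only gainer. Then $c\wedge q(T)\ge c\wedge q(\tau)$, so $h_c(T)\ge t$. This contradicts the definition of $\tau$.
- We have $q(T)\le q(\tau)$. Then $q_i(T)\le q_i(\tau)\le q_i(\tau')$ for every $i\neq j$, so (4) gives $h_{c'}(T)>t$. But $h_{c'}(T)\le h_{c'}(\tau)=t$, a contradiction. ∎

**Proof of Proposition 2.** We argue by induction on the number of agents whose claim is below capacity.

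Suppose that there are none. The continuous function $T\mapsto|q_S(T)|$ maps $[0,M]$ onto $[0,|m_S|]$, and (C) gives

$$
F(S,m_S,|q_S(T)|)=q_S(T).
$$

Thus $q$ determines $F(S,m_S,\cdot)$. The graph of this function is a continuous image of $[0,M]$, hence compact, so the function is continuous.

Now let $c_k<m_k$. The case $S=\{k\}$ is trivial. Otherwise, let $y(t)$ be the outcome when $k$'s claim is raised to $m_k$. By (L), (I), and (C), for $t\in[0,|c|]$,

$$
F(S,c,t)=
\begin{cases}
y(t), & y_k(t)\le c_k,\\
\big(c_k,\ F(S\setminus\{k\},c_{S\setminus\{k\}},t-c_k)\big), & y_k(t)\ge c_k.
\end{cases}
$$

By induction, both expressions are determined by $q$ and are continuous. They apply on two closed sets that cover $[0,|c|]$, which completes the proof. ∎

**Proof of Theorem 2.** For a path $r$, let $\tilde r(T)=m-r(M-T)$. For $T<T'$,

$$
\tilde r(T')-\tilde r(T)=r(M-T)-r(M-T').
$$

Hence $\tilde r$ is a continuous single-gainer path exactly when $r$ is. The first-passage rule of $(q,r)$ is the rule of Lemma 1 with $F=F^q$ and $G=F^{\tilde r}$.

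Let $q$ and $r$ be continuous single-gainer paths. Proposition 1 and Lemma 1 show that their rule is efficient, strategy-proof, and consistent. Since $F^q(N,m,T)=q(T)$ and $F^{\tilde r}(N,m,T)=\tilde r(T)$, the demand and supply paths of the rule are $q$ and $r$, which proves uniqueness. Proposition 2 gives continuity on each side of $t=|p|$, and the two formulas agree at that amount.

Conversely, let $\varphi$ satisfy the three axioms, and suppose that its demand path $q$ and supply path $r$ are continuous. By Theorem 1, both are single-gainer paths. The methods $F$ and $G$ of Lemma 1 have paths $q$ and $\tilde r$. So do $F^q$ and $F^{\tilde r}$, which are admissible by Proposition 1. Proposition 2 now gives $F=F^q$ and $G=F^{\tilde r}$. ∎

### A.4 Proof of the result in Section 5

**Proof of Corollary 3.** By consistency, twins receive equal allotments at every point of the demand path and of the supply path. No agent can therefore be the only gainer along either path. By Theorem 1, both paths are monotone, and hence continuous. The last paragraph of the proof of Theorem 2 uses only continuity of the two paths. It shows that $\varphi$ is their first-passage rule, which is a fixed path method. ∎
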